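\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{axiom}[theorem]{Axiom}
\newcommand{\E}{\mathbb{E}}
\newcommand{\maxpay}{\mu_{\max}}
\newcommand{\minpay}{\mu_{\min}}
\newcommand{\qed}{\hfill$\square$}

\title{Double or Nothing by a Coin Toss:\\ A Short Proof of Uniqueness for Multiplicative Incentive Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crowdsourced labels improve when workers skip the questions they are unsure of. Shah and Zhou proved that exactly one payment mechanism incentivizes this behavior while paying the minimum to a worker whose attempted answers are all wrong, and that this mechanism is multiplicative. We give a half-page proof of their theorem, valid for any number of hidden gold standard questions. It follows a worker who is exactly at the confidence threshold and tosses a coin to decide which questions to answer. The only algebra needed is that two affine functions of one variable that agree on an interval agree everywhere. A second short argument proves the extension to several confidence levels.
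\end{abstract}

\section{Introduction}

Much of the labeled data used in machine learning comes from paid crowd workers. A worker who is paid per answer has every reason to guess, and her guesses become noise in the data. A requester can counter this by offering the option to skip, and by basing the payment on a few hidden ``gold standard'' questions whose answers are known. The payment should make it profitable to answer precisely when the worker's confidence exceeds a threshold $T$.

Many mechanisms do this. Shah and Zhou~\cite{SZ} discovered that only one of them also obeys the \emph{no-free-lunch} axiom, which denies any bonus to a worker who gets every attempted gold standard question wrong. In that mechanism, each correct answer multiplies the bonus by $1/T$, and a single error cancels it.

Their proof rests on a lemma that gives one linear identity for every gold standard question and every outcome of the remaining ones. They prove the lemma by extracting coefficients from a multivariate polynomial, followed by an induction that accounts for the gold standard being hidden. A further induction shows that one error cancels the bonus, and an iteration of the lemma finds the remaining payments.

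We avoid this system of identities. A worker whose confidence is exactly $T$ does not care whether she answers, so she may as well toss a coin. The coin does two jobs. It makes her outcomes independent and identically distributed, so that the location of the gold standard does not matter. It also gives every outcome positive probability, so that a single vanishing expectation forces all the required payments to vanish at once.

\paragraph{Summary of Contributions.}
We give a short, self-contained proof of the uniqueness theorem of~\cite{SZ} (Theorem~\ref{thm:unique} here). It uses one comparison of two strategies and one brief induction, which is unnecessary when every question is in the gold standard. We also prove the version with several confidence levels (Theorem~\ref{thm:uniqueconf}), by showing that a minimal deviation from the multiplicative mechanism would factor into linear terms. We verify in both settings that the mechanism works. Theorems~\ref{thm:works}, \ref{thm:unique}, \ref{thm:worksconf} and~\ref{thm:uniqueconf} below are Theorems 2, 3, 7 and 8 of the arXiv version of~\cite{SZ}, with no added hypotheses.

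\paragraph{Related Literature.}
The model, axioms, mechanisms and theorems are due to Shah and Zhou~\cite{SZ}. We also reuse several of their ideas: indifference at a threshold, extending a polynomial identity beyond the range where it was derived, deducing zero payments from a zero average, and undoing the choice of the gold standard by induction. What we add is the coin toss in Section~\ref{sec:skip} and the factorization in Section~\ref{sec:conf}. Shah, Zhou and Peres~\cite{SZP} adapt the original method to approval voting.

These mechanisms are instances of proper scoring rules~\cite{Savage,GR}. For scoring rules with finitely many reports, indifference on the boundary between two reports is a standard tool; see Lambert and Shoham~\cite{LS}. The closest earlier simplification is that of Frongillo and Kash~\cite{FK}, who note the length of the original proofs and rederive the single-threshold theorem within their convex-analytic theory of affine scores. Our proofs need no such framework, and also cover several confidence levels. We have seen only excerpts of their derivation, so we offer no line-by-line comparison and cannot exclude overlap in individual steps.

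\paragraph{Organization.}
Section~\ref{sec:setting} fixes the model. Section~\ref{sec:skip} proves the main theorem, and Section~\ref{sec:conf} treats several confidence levels. Section~\ref{sec:disc} records which assumptions the proofs use.

\section{Setting and Notation}\label{sec:setting}

Write $[K]=\{1,\ldots,K\}$. A task has $N$ questions, each with one correct answer. The gold standard is a uniformly random subset $J=\{j_1<\cdots<j_G\}$ of $[N]$, hidden from the worker, where $1\le G\le N$.

On question $i$ the worker either skips, which we record as $y_i=0$, or gives an answer together with a level $y_i\in[L]$. The \emph{skip-based} setting is the case $L=1$, and the \emph{confidence-based} setting allows any $L\ge1$. Let $p_i$ be the probability she assigns to her answer being correct. Her \emph{confidence} about the question is this probability for her most likely answer.

The \emph{evaluation} $Z_i$ equals $y_i$ for a correct answer, $-y_i$ for a wrong answer, and $0$ for a skip. In the worker's belief, $Z_1,\ldots,Z_N$ and $J$ are independent.

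A \emph{mechanism} is a function $f:\{-L,\ldots,L\}^G\to\mathbb{R}$ with
\[
\min f\ge\minpay \qquad\text{and}\qquad \max f=\maxpay,
\]
where $\minpay<\maxpay$ are given. It pays $f(Z_J)$, where $Z_J=(Z_{j_1},\ldots,Z_{j_G})$. We do not assume that $f$ is symmetric, and we write $f(0)$ for $f(0,\ldots,0)$. The worker maximizes her expected payment
\[
U_y(p)=\E f(Z_J).
\]
This is a polynomial of degree at most one in each $p_i$, and it does not involve $p_i$ if $y_i=0$.

Subtracting a constant from all payments changes no preference, so \emph{in every proof we take $\minpay=0$}. In the uniqueness proofs, the worker always uses her most likely answers.

\section{Skip-based Setting}\label{sec:skip}

\subsection{Setting}
Let $L=1$ and fix $T\in(0,1)$. The desired response is to skip each question with confidence below $T$, and to give a most likely answer to each question with confidence above $T$. Either action is allowed at confidence exactly $T$. A mechanism is \emph{incentive compatible} if, for all beliefs, a desired response maximizes the expected payment and every other response earns strictly less.

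\begin{axiom}[No-free-lunch]\label{ax:nfl}
$f(x)=\minpay$ for every nonzero $x\in\{-1,0\}^G$.
\end{axiom}

\subsection{Payment Mechanism}

\begin{algorithm}[H]
Set $\alpha_{-1}=0$, $\alpha_0=1$, $\alpha_1=1/T$ and $\kappa=(\maxpay-\minpay)T^G$.\\
On evaluations $x\in\{-1,0,1\}^G$, pay $\minpay+\kappa\prod_{k=1}^G\alpha_{x_k}$.
\caption{The skip-based mechanism of Shah and Zhou}\label{alg:skip}
\end{algorithm}

\begin{theorem}\label{thm:works}
Algorithm~\ref{alg:skip} is incentive compatible and obeys Axiom~\ref{ax:nfl}.
\end{theorem}

\paragraph{Proof of Theorem~\ref{thm:works}.}
The axiom and the payment bounds are immediate. Given $J$, independence makes the expected payment $\kappa$ times a product with one nonnegative factor for each $j\in J$. The factor is $1$ for a skip and $p_j/T$ for an answer. The desired actions are exactly those that maximize this factor, and the maximum is at least $1$. A deviation therefore raises no product, and strictly lowers the product for each $J$ containing the question concerned. \qed

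\subsection{Uniqueness of the Mechanism}

\begin{theorem}\label{thm:unique}
Every incentive-compatible mechanism that obeys Axiom~\ref{ax:nfl} coincides with Algorithm~\ref{alg:skip}.
\end{theorem}

\paragraph{Proof of Theorem~\ref{thm:unique}.}
Let $f\ge0$ be such a mechanism. Consider a worker whose confidences are all at least $T$, and any response that skips only questions with confidence exactly $T$. Move the confidences equal to $T$ slightly up where she answers and slightly down where she skips. The response becomes the desired one, so by continuity it was already optimal. Hence \emph{all such responses, and all random choices among them, earn the same expected payment.}

\medskip\noindent\emph{Step 1: Tossing coins earns $f(0)$.}
Let every confidence equal $T$, and let the worker decide whether to answer each question by an independent fair coin. Her evaluations are i.i.d., and take each of the values $-1,0,1$ with positive probability. In particular, her expected payment is the same for every $J$. It equals $f(0)$, because she could equally well skip everything.

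\medskip\noindent\emph{Step 2: One wrong answer cancels the payment.}
Fix $k\in[G]$ and raise her confidence on question $k$ to $q\in(T,1)$. She answers question $k$, and on the other questions she either tosses coins or always skips. These two strategies earn the same. For each $J$ not containing $k$, both earn $f(0)$, the first by Step~1. Cancelling these terms leaves
\[
\sum_{J\ni k}\E f(Z^{\rm coin}_J)=\sum_{J\ni k}\E f(Z^{\rm skip}_J).
\]
Both sides are affine in $q$, so the equality persists at $q=0$, where the answer to question $k$ is certainly wrong. There the right side is zero by Axiom~\ref{ax:nfl}. Since $f\ge0$, every term on the left is zero, including the term $J=[G]$. In that term, every $x$ with $x_k=-1$ has positive probability. Thus $f(x)=0$ whenever $x_k=-1$.

\medskip\noindent\emph{Step 3: Each correct answer multiplies the payment by $1/T$.}
For $B\subseteq[G]$ put $m(B)=T^{|B|}f(\mathbf{1}_B)$, where $\mathbf{1}_B$ is the indicator vector of $B$. Let every confidence equal $T$ again, and let the worker answer exactly the questions in $B$. Within the gold standard, her answers occupy the positions $B_J=\{k:j_k\in B\}$. By Step~2 she is paid only if all of these are correct, so indifference gives
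\[
f(0)=\E\, m(B_J).
\]
Let $w(B)$ be the sum of the elements of $B$. Passing from $B$ to $B_J$ can only delete elements or decrease them, since $k\le j_k$. Therefore
\begin{equation}\label{eq:weight}
w(B_J)<w(B),\quad\text{unless $j_k=k$ for all $k\in B$, in which case $B_J=B$.}
\end{equation}
The second case includes $J=[G]$, so it has some probability $\pi>0$. By induction on $w(B)$, we obtain $f(0)=\pi\,m(B)+(1-\pi)f(0)$, and hence $m(B)=f(0)$.

\medskip
Steps 2 and 3 say that $f(x)=f(0)\prod_k\alpha_{x_k}$. The condition $\max f=\maxpay$ then gives $f(0)=\kappa$. \qed

\section{Confidence-based Setting}\label{sec:conf}

Now let $L\ge1$. As in~\cite{SZ}, we are given thresholds $0<S_1<\cdots<S_L<1$ and $0<T_1<\cdots<T_L<1$, with $S_1=T_1$ and $S_l<T_l$ for $l\ge2$. Put $T_0=0$, $T_{L+1}=1$ and $I_l=(T_l,T_{l+1})$. Level $l$ is intended for confidences in $I_l$.

Write $y[i\to m]$ for $y$ with its $i$th entry replaced by $m$. A mechanism is \emph{incentive compatible} if the worker strictly prefers a most likely answer whenever her confidence exceeds $T_1$, and the following hold for all $i\in[N]$ and $m\in[L]$:
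\begin{itemize}
\item[(S)] $U_{y[i\to m]}(p)-U_{y[i\to0]}(p)$ is positive for $p_i>S_m$ and negative for $p_i<S_m$.
\item[(T)] For $p_i\in(T_{m-1},T_{m+1})$, the difference $U_{y[i\to m]}(p)-U_{y[i\to m-1]}(p)$ is positive for $p_i>T_m$ and negative for $p_i<T_m$.
\end{itemize}
We require (S) and (T) only when the other questions are reported as intended, that is, when $p_j\in I_{y_j}$ for all $j\ne i$. Uniqueness under this requirement implies uniqueness under any stronger one.

\begin{axiom}[Generalized no-free-lunch]\label{ax:gnfl}
$f(x)=\minpay$ for every nonzero $x\in\{-L,0\}^G$.
\end{axiom}

\subsection{Payment Mechanism}

The mechanism is easiest to describe through one line $\phi_l$ for each level.

\medskip
\begin{algorithm}[H]
Set $\phi_0(t)=1$ and $\phi_L(t)=t/S_L$.\\
For $l=L-1,\ldots,1$, let $\phi_l$ be the affine function with $\phi_l(S_l)=1$ and $\phi_l(T_{l+1})=\phi_{l+1}(T_{l+1})$.\\
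For $0\le l\le L$, set $\alpha_l=\phi_l(1)$ and $\alpha_{-l}=\phi_l(0)$. Set $\kappa=(\maxpay-\minpay)\alpha_L^{-G}$.\\
On evaluations $x\in\{-L,\ldots,L\}^G$, pay $\minpay+\kappa\prod_{k=1}^G\alpha_{x_k}$.
\caption{The confidence-based mechanism of Shah and Zhou}\label{alg:conf}
\end{algorithm}
\medskip

These are the constants of~\cite{SZ}. Indeed, $\phi_l(t)=t\alpha_l+(1-t)\alpha_{-l}$, and solving the two conditions on $\phi_l$ gives the recursion stated there:
\[
\alpha_l=\frac{(1-S_l)\,\phi_{l+1}(T_{l+1})-(1-T_{l+1})}{T_{l+1}-S_l},
\qquad
\alpha_{-l}=\frac{1-S_l\alpha_l}{1-S_l}.
\]

\begin{theorem}\label{thm:worksconf}
Algorithm~\ref{alg:conf} is incentive compatible and obeys Axiom~\ref{ax:gnfl}. Moreover, (S) and (T) hold for all $y$ and all $p\in(0,1)^N$, and when no confidence equals any $T_l$, the intended levels are strictly optimal among all responses.
\end{theorem}

\paragraph{Proof of Theorem~\ref{thm:worksconf}.}
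Let $b_l$ be the slope of $\phi_l$. Then $b_L>0$, and
\[
b_l=b_{l+1}\,\frac{T_{l+1}-S_{l+1}}{T_{l+1}-S_l}\qquad(1\le l<L).
\]
The fraction lies in $(0,1)$, so $0=b_0<b_1<\cdots<b_L$. By construction, and since $S_1=T_1$, every $m\in[L]$ satisfies
\begin{equation}\label{eq:lines}
\phi_m(t)-\phi_0(t)=b_m(t-S_m),\qquad
\phi_m(t)-\phi_{m-1}(t)=(b_m-b_{m-1})(t-T_m).
\end{equation}
Taking $t=0$ and $t=1$ in the second identity gives $0=\alpha_{-L}<\cdots<\alpha_L$. This yields the axiom and the payment bounds, and shows that each $\phi_l$ is positive on $(0,1]$. By independence,
\begin{equation}\label{eq:product}
U_y(p)=\kappa\,\E\prod_{j\in J}\phi_{y_j}(p_j).
\end{equation}
Conditions (S) and (T) follow from \eqref{eq:lines} and \eqref{eq:product}. For $t\in I_l$, \eqref{eq:lines} shows that $\phi_m(t)$ is largest at $m=l$ only. Also, $\phi_m$ is strictly increasing for $m\ge1$. So the intended level and a most likely answer maximize each factor, and we conclude as in Theorem~\ref{thm:works}. \qed

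\subsection{Uniqueness of the Mechanism}

\begin{theorem}\label{thm:uniqueconf}
Every incentive-compatible mechanism that obeys Axiom~\ref{ax:gnfl} coincides with Algorithm~\ref{alg:conf}.
\end{theorem}

\paragraph{Proof of Theorem~\ref{thm:uniqueconf}.}
Let $f$ be such a mechanism, and put
\[
h(x)=f(x)-f(0)\prod_{k=1}^G\alpha_{x_k},\qquad H_y(p)=\E\,h(Z_J).
\]
It suffices to show that $h=0$, since the condition $\max f=\maxpay$ then gives $f(0)=\kappa$. By the axiom, $h$ vanishes on $\{-L,0\}^G$.

By continuity, the differences in (S) and (T) vanish at their thresholds. The same holds for the product term of $h$, by \eqref{eq:lines} and \eqref{eq:product}. So, whenever $p_j\in I_{y_j}$ for all $j\ne i$,
\begin{align}
H_{y[i\to m]}(p)&=H_{y[i\to0]}(p) &&\text{at } p_i=S_m,\label{eq:tieS}\\
H_{y[i\to m]}(p)&=H_{y[i\to m-1]}(p) &&\text{at } p_i=T_m.\label{eq:tieT}
\end{align}

\noindent\emph{Step 1: Take a minimal counterexample.}
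Suppose that $h\ne0$. Among all $x$ with $h(x)\ne0$, choose one whose support $B\subseteq[G]$ has the least sum $w(B)$. This set is nonempty, since $h(0)=0$. By \eqref{eq:weight} and minimality, $H_y=0$ if $y$ answers a proper subset of $B$. If $y$ answers exactly $B$, only the gold standards with $j_k=k$ for all $k\in B$ contribute, so
\begin{equation}\label{eq:isolate}
H_y(p)=\pi\,\E\,h(Z_1,\ldots,Z_G),\qquad\text{with }\pi>0.
\end{equation}

\noindent\emph{Step 2: Factor.}
Let $y$ answer exactly $B$, and let $i\in B$. By \eqref{eq:tieS}, $H_y$ vanishes when $p_i=S_{y_i}$ and the other variables range over an open box. As it is a polynomial, it is divisible by $p_i-S_{y_i}$. It has degree at most one in each $p_i$ with $i\in B$ and involves no other variable, so for some constant $c_y$,
\[
H_y(p)=c_y\prod_{i\in B}(p_i-S_{y_i}).
\]

\noindent\emph{Step 3: Find one more zero.}
We show that $c_y=0$ by downward induction on $\sum_i y_i$. If $y_i=L$ throughout $B$, then $H_y$ vanishes at $p=0$ by \eqref{eq:isolate} and the axiom. Otherwise, choose $i\in B$ with $y_i<L$. By induction, $H_{y[i\to y_i+1]}=0$. Then \eqref{eq:tieT} shows that $H_y$ vanishes at a point with $p_i=T_{y_i+1}$ and $p_j\in I_{y_j}$ for $j\ne i$. At this point, $p_j>T_{y_j}\ge S_{y_j}$ for every $j\in B$. In both cases $H_y$ has a zero at which no factor $p_j-S_{y_j}$ vanishes, so $c_y=0$.

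\medskip
Finally, take $y_i=|x_i|$ on $B$, with $p_i=1$ where $x_i>0$ and $p_i=0$ where $x_i<0$. Then \eqref{eq:isolate} reads $0=\pi h(x)$, a contradiction. \qed

\section{Discussion and Conclusions}\label{sec:disc}

\subsection{Modelling Assumptions}
The proofs make it easy to see which assumptions are needed.
\begin{itemize}
\item \emph{Strictness.} Both uniqueness proofs use incentives only to obtain indifference at a threshold. Weak preferences suffice for this.
\item \emph{The axiom and the lower bound.} The proof of Theorem~\ref{thm:unique}, like the original, uses $f\ge\minpay$ and invokes the axiom only for evaluations with a single attempted question. The proof of Theorem~\ref{thm:uniqueconf} uses the whole axiom but never the lower bound. With $L=1$, it gives a second proof of Theorem~\ref{thm:unique} that allows unbounded penalties.
\item \emph{Attainable confidences.} On a question with $K$ options, a worker's confidence is at least $1/K$. Both proofs remain valid under this restriction if the lowest threshold exceeds $1/K$. The substitutions $q=0$ and $p=0$ are made in polynomial identities, and no worker needs to hold those beliefs.
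\end{itemize}

\subsection{Conclusions}
The axiom concerns a worker who errs once and skips everything else. Incentive compatibility ties her payment to that of a worker who errs once and tosses coins on everything else. The second worker produces every possible outcome on the other questions, and so one error must always cancel the bonus. With several confidence levels, the thresholds force a minimal deviation from the mechanism to be a product of linear factors, and one further zero eliminates it.

\end{document}
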